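\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Bubbling without mass concentration]
{Bubbling solutions without mass concentration for general collapsing singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When vortices of the mean field equation collapse, solutions can blow up although their mass does not concentrate. Lee, Lin and Yang constructed such solutions for two vortices of strength one, with one bubble over a non-degenerate limit. We treat any number of vortices and bubbles and arbitrary positive strengths, and we replace non-degeneracy by a degree condition. For integer strengths and any manner of collapse, the degree of these solutions is a Clebsch--Gordan multiplicity times the degree of the limit. For real strengths, the phenomenon is possible exactly when the total strength exceeds one. For two vortices we determine which local masses occur, apart from borderline cases. For three vortices we show that the local mass need not be quantized.
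\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a closed Riemann surface of area one and Gauss curvature $K$. Let $G$ be its Green function, so that $-\Delta G(\cdot,p)=\delta_p-1$ and $\int_MG(\cdot,p)=0$. Fix $q\in M$, $n\ge2$, and strengths $\alpha_1,\dots,\alpha_n>0$ with sum $\alpha$. For $0<t<1$ let $q_1(t),\dots,q_n(t)$ be distinct points which tend to $q$, in any manner, as $t\to0$. For $\rho>0$ we study
\begin{equation}\label{mf}
\Delta u+\rho\Big(\frac{h_te^u}{\int_Mh_te^u}-1\Big)=0,\quad \int_Mu=0,\qquad
h_t=h\,e^{-4\pi\sum_i\alpha_iG(\cdot,q_i(t))}.
\end{equation}
Subtracting $4\pi\sum\alpha_iG(\cdot,q_i)$ from $u$ gives the mean field equation with Dirac sources, which governs conical metrics and self-dual vortices. We assume that $h\ge0$ is H\"older continuous on $M$, and positive and $C^2$ near $q$. Thus $h$ may contain further vortices away from $q$. We write $\N=\{1,2,\dots\}$.

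If the vortices do not move, blow up forces the measure $\rho h_te^u/\int_M h_te^u$ to converge to a sum of quantized Dirac masses \cite{bm,ls,l,bt}. Lin and Tarantello \cite{lt} discovered that this can fail under collapse. We say that a sequence of solutions \emph{blows up at $q$ without concentration} if it is unbounded, it is locally bounded in $M\setminus\{q\}$, and $\int_Mh_te^{u}$ stays bounded. If a mass $8\pi\sigma$ accumulates at $q$, the limit equation is
\begin{equation}\label{lim}
\Delta w+(\rho-8\pi\sigma)\Big(\frac{h^\sigma e^w}{\int_Mh^\sigma e^w}-1\Big)=0,\quad\int_Mw=0,\qquad
h^\sigma=h\,e^{-4\pi(\alpha-2\sigma)G(\cdot,q)}.
\end{equation}
In the next two theorems $h$ is a positive $C^{2}$ function (with H\"older second derivatives in Theorem B) times the weights of finitely many fixed vortices of integer strength, and $\rho\notin8\pi\N$.

\medskip\noindent\textbf{Theorem A} (Lee, Lin, Tarantello and Yang \cite{llty}). \emph{Let all $\alpha_i\in\N$. A blow up sequence of \eqref{mf} has a subsequence converging in $C^2_{\rm loc}(M\setminus\{q\})$ to $w+8\pi mG(\cdot,q)$, where $m\in\N$, $m\le\alpha/2$, and $w$ solves \eqref{lim} with $\sigma=m$. If $n=2$ and $|\alpha_1-\alpha_2|\le1$, then $m\le\min\{\alpha_1,\alpha_2\}$.}

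\medskip\noindent\textbf{Theorem B} (Lee, Lin and Yang \cite{lly}). \emph{Let $n=2$, $\alpha_1=\alpha_2=1$, and $q_{1,2}(t)=\pm t\vec e$ in a local coordinate. If $w$ is a non-degenerate solution of \eqref{lim} with $\sigma=1$, then for small $t$ there are solutions of \eqref{mf} converging to $w+8\pi G(\cdot,q)$ in $C^2_{\rm loc}(M\setminus\{q\})$.}

\medskip
Local uniqueness was proved by Lee and Lin \cite{ll}, and further blow up analysis can be found in \cite{llyz,ta}. It was also observed in \cite{lt,llty} that the total degree can jump when vortices merge, which forces blow up in certain examples. To our knowledge, Theorem B is the only construction with a prescribed limit. Our aim is to decide in general which pairs $(\sigma,w)$ occur.

\begin{definition}
A number $\sigma$ is \emph{admissible} if $0\le\sigma<(1+\alpha)/2$ and $8\pi\sigma<\rho$. Let $\K\subset C(M)$ be a compact set of solutions of \eqref{lim} for an admissible $\sigma$. A family or sequence $u_t$ of solutions of \eqref{mf} is \emph{of type $(\sigma,\K)$}, or \emph{of type $\sigma$}, if every sequence $t\to0$ has a subsequence along which
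\[
u_t\to w+8\pi\sigma G(\cdot,q)\quad\text{locally uniformly in }M\setminus\{q\},\quad\text{for some }w\in\K.
\]
The pair $(\sigma,\K)$ is \emph{realized} if there is such a family defined for all small $t$.

A \emph{block} of \eqref{mf} or \eqref{lim} is a compact set of solutions which is open in the set of all solutions. Its \emph{index} is the Leray--Schauder degree of the equation in an isolating neighborhood.
\end{definition}

Elliptic estimates improve the convergence to $C^2_{\rm loc}$. A non-degenerate solution is a block of index $\pm1$. If the set of all solutions is compact, it is also a block.

Let $\ell=\ell(t)$ be the diameter of $\{q_1,\dots,q_n\}$. We call the collapse \emph{tame} if, for some $c>0$, any two vortices that both have non-integer strength stay at distance at least $c\ell$. This is automatic if $n=2$, or if at most one strength is not an integer. It also holds if all mutual distances are comparable. Define integers $c_\sigma$ by
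\begin{equation}\label{gen}
(1-y)^{1-n}\prod_{i=1}^n(1-y^{1+\alpha_i})=\sum_{\sigma\ge0}c_\sigma y^\sigma .
\end{equation}

\begin{theorem}\label{main}
Let the collapse be tame, let $\sigma$ be admissible, and let $\K$ be a block of \eqref{lim}. For small $t$ there is a block $\K_t$ of \eqref{mf}, possibly empty, with
\[
\ind\K_t=c_\sigma\ind\K .
\]
A sequence of solutions $u_t$ is of type $(\sigma,\K)$ if and only if $u_t\in\K_t$ for small $t$. In particular, $(\sigma,\K)$ is realized whenever $c_\sigma\ind\K\neq0$.
\end{theorem}

Theorem B is the case $n=2$, $\alpha_1=\alpha_2=\sigma=1$, $\K=\{w\}$, in which $c_1=1$. We do not need $\rho\notin8\pi\N$. To state the next results, put
\[
\kappa=\Delta\log h+\rho-4\pi\alpha-2K\quad\text{near }q.
\]
This function vanishes identically for conical metrics of constant curvature.

\begin{corollary}\label{int}
Let all $\alpha_i\in\N$, with arbitrary collapse. For an integer $0\le m\le\alpha/2$, $c_m$ is the multiplicity of $V_{\alpha-2m}$ in $V_{\alpha_1}\otimes\dots\otimes V_{\alpha_n}$, where $V_j$ is the irreducible $\mathfrak{sl}_2$-module of dimension $j+1$. Let $m\in\N$ with $8\pi m<\rho$, and consider the condition
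\begin{equation}\label{range}
m\le\min\{\alpha/2,\ \alpha-\max_i\alpha_i\}.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{range} holds, then $(m,\K)$ is realized for every block of non-zero index.
\item[(ii)] If \eqref{range} holds, $M$ has positive genus, and $h,\rho$ are as in Theorem A, then there is a family of type $m$, with no assumption on \eqref{lim}.
\item[(iii)] If $\kappa\equiv0$ near $q$, then \eqref{range} is necessary for the existence of a sequence of type $m$.
\end{enumerate}
\end{corollary}

The next theorem does not assume tameness.

\begin{theorem}\label{any}
Let the strengths and the collapse be arbitrary.
\begin{enumerate}
\item[(i)] A sequence which blows up at $q$ without concentration has a subsequence of type $\sigma$ with $1\le\sigma<(1+\alpha)/2$.
\item[(ii)] Let $m\in\N$ be admissible, and assume that no proper subfamily of the $\alpha_i$ has its sum in $\{1,\dots,m-1\}$. Then $(m,\K)$ is realized for every block of non-zero index.
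\end{enumerate}
\end{theorem}

For $m=1$ the assumption on subfamilies is void. Hence the exact condition on the strengths for bubbling without concentration is $\alpha>1$. Tameness cannot be dropped from Theorem \ref{main}, because the local mass can take a continuum of values.

\begin{theorem}\label{cont}
Let $(\alpha_1,\alpha_2,\alpha_3)=(\frac12,\frac12,1)$, $1<\sigma<\frac32$ and $\rho>8\pi\sigma$. Let $\K$ be a block of non-zero index. There are numbers $s(t)\in(0,\frac12)$ such that $(\sigma,\K)$ is realized for the vortices located at $0$, $s(t)t$ and $t$ in a conformal coordinate centered at $q$.
\end{theorem}

This complements \cite{bcw}, where blow up with concentration but without quantization is studied.

One might expect \eqref{range} to be necessary for every $h$. This is false, and for two vortices we find the threshold.

\begin{theorem}\label{two}
Let $n=2$ and $\alpha_1\le\alpha_2$, and let $\sigma>0$ be admissible.
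\begin{enumerate}
\item[(i)] If $\sigma$ belongs to neither $\N$ nor $\alpha_1+\N$, there is no sequence of type $\sigma$.
\item[(ii)] If $\sigma$ belongs to exactly one of these sets, then $(\sigma,\K)$ is realized for every block of non-zero index.
\item[(iii)] In the remaining case $\alpha_1\in\N$ and $\sigma=m>\alpha_1$ is an integer. Assume that $h$ is smooth near $q$, and put
\[
\Theta=(\alpha_1-1)(1+\alpha-2m)-2(\alpha_1+1).
\]
If $\Theta<0$, or if $\kappa\equiv0$ near $q$, there is no sequence of type $m$. If $\Theta>0$ and $\kappa(q)\ne0$, then $(m,\K)$ is realized for every block of non-zero index.
\end{enumerate}
\end{theorem}

For example, the strengths $(2,10)$ allow $m=3$ when $\kappa(q)\neq0$. We leave open the case $\Theta=0$, which for integer strengths requires $\alpha_1\in\{2,3,5\}$, and the case $\Theta>0$ with $\kappa(q)=0$ and $\kappa\not\equiv0$. We prove nothing about uniqueness, nor about existence for blocks of index zero.

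The proofs use neither approximate solutions nor a linearized operator. A homotopy decouples \eqref{mf} into the limit equation and a model problem in a small disc. The model does not depend on $M$, $h$, $\rho$ or $w$. Its index can therefore be computed on a flat torus from the degree formula of Chen and Lin \cite{cl}.

Several ingredients have earlier sources. The symmetrized identity \eqref{poh} is in the spirit of \cite{ss}. Quantization for collapsing integer sources was proved in \cite{llyz}. Our proof of a more general statement adapts the monodromy arguments of \cite{mp,lwyz} to a non-flat connection; a related congruence for Toda systems appears in \cite{llwyz}. The location equations \eqref{bethe} were derived for two vortices in \cite{llty}, and for generic points their solutions are counted by $\mathfrak{sl}_2$ multiplicities \cite{sv}. The polygons of bubbles in Section \ref{s7} are those of \cite{kl}. For the role of the Laplacian of the coefficient at an integer source, see \cite{dwz} and its references.

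Section \ref{s2} collects the local tools. Section \ref{s3} studies the problem in a small disc, and Section \ref{s4} decouples it from the rest of the surface. Sections \ref{s5}--\ref{s7} contain the proofs of the theorems.

\section{Preliminaries}\label{s2}
Statements about all small $t$ are proved by examining sequences $t\to0$. We pass to subsequences freely and usually drop the index.

Let $x$ be a conformal coordinate centered at $q$, on a disc $B_{r_0}$ where $h$ is positive and $C^2$. Write $dv_g=e^{2\varphi}dx$ with $\varphi(0)=0$, and measure $\ell$ in this coordinate. Let $\Gamma(x)=-\frac1{2\pi}\log|x|$, so that $G(x,x')-\Gamma(x-x')$ is smooth. Put
\[
W=\prod_i|x-q_i|^{2\alpha_i},\qquad \Sigma=\Big\{k+\sum_{i\in I}\alpha_i:\ k\in\Z,\ I\subset\{1,\dots,n\}\Big\}.
\]
The set $\Sigma$ is discrete, and $c_\sigma=0$ for $\sigma\notin\Sigma$.

We use the standard properties of the fixed point index, including the product and commutativity properties \cite{gd}. By commutativity, the index of a block is the same in all the usual function spaces. We also use the following two results.

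\medskip\noindent\textbf{Theorem C} (Chen and Lin \cite{cl}). \emph{Consider the mean field equation with parameter $8\pi\tau>0$ and weight $h_*\exp(-4\pi\sum_{j=1}^N\gamma_jG(\cdot,p_j))$, where $h_*>0$ is $C^1$, the $p_j$ are distinct and $\gamma_j>-1$. Assume that $\tau$ is not of the form $k+\sum_{j\in I}(1+\gamma_j)$ with $k\in\N\cup\{0\}$. Then the solutions form a compact set. Its index is the sum of the coefficients of the powers $y^s$, $s<\tau$, in $(1-y)^{\chi(M)-N}\prod_j(1-y^{1+\gamma_j})$.}

\medskip\noindent\textbf{Theorem D} (Suzuki \cite{su}). \emph{Let $P\in C^2(B)\cap C(\overline B)$ be positive on a closed disc $\overline B$ with center $z$. If $-\Delta\log P\le P$ and $\int_BP<8\pi$, then}
\[
\log P(z)\le\frac1{|\partial B|}\int_{\partial B}\log P-2\log\Big(1-\frac1{8\pi}\int_BP\Big).
\]

Below, $\nu$ and $\nu_k$ are bounded non-negative functions on $\C$ with compact support. Suppose that $\nu=e^{F+\Gamma*\nu}$ in a disc $B$. Let $Z$ be a Lipschitz vector field, and assume that $Z$ or $\nu$ vanishes outside $\overline B$. Integrating $\dv(\nu Z)$ and symmetrizing gives
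\begin{equation}\label{poh}
\int_B\nu\,(\dv Z+Z\cdot\nabla F)-\frac1{4\pi}\iint k_Z(z,z')\nu(z)\nu(z')=\int_{\partial B}\nu\,Z\cdot\vec n,
\end{equation}
where $k_Z(z,z')=(Z(z)-Z(z'))\cdot(z-z')/|z-z'|^2$.

\begin{lemma}[cf.\ \cite{bm}]\label{reg}
Suppose that $\int\nu\le C_0$, that $\nu\le\Lambda e^{\Gamma*\nu}$ in $B_d(p)$ with $\Lambda\le C_0$, and that $\int_{B_d(p)}\nu\le\pi$. Then $\nu\le C(C_0,d)\Lambda$ in $B_{d/4}(p)$.
\end{lemma}
\begin{proof}
The mass outside $B_d(p)$ contributes at most a constant to $\Gamma*\nu$ in $B_{d/2}(p)$. By Jensen's inequality, $\exp(\Gamma*(\nu1_{B_d(p)}))$ is bounded in $L^2(B_d(p))$. So $\nu$ is bounded in $L^2(B_{d/2}(p))$, and $\Gamma*\nu\le C$ in $B_{d/4}(p)$.
\end{proof}

\begin{lemma}\label{atoms}
Let $\int\nu_k\le C$ and $\nu_k\rightharpoonup\nu_\infty$. Suppose that on each compact subset of an open set $U$, for large $k$,
\[
\nu_k=\prod_i|z-e_{i,k}|^{2\alpha_{i,k}}\,e^{\Gamma*\nu_k+E_k}.
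\]
Here $e_{i,k}\to e_i$, $\alpha_{i,k}\to\alpha_i>0$, and the $E_k$ are $C^2$ functions such that $E_k$, $|\nabla E_k|$, $|\Delta E_k|$ are locally bounded above. For $p\in U$ put $m_p=\nu_\infty(\{p\})$ and $\beta_p=\sum_{e_i=p}\alpha_i$. Call $p$ an atom if $m_p>0$.
\begin{enumerate}
\item[(a)] Every atom has $m_p\ge8\pi$. On compact sets without atoms, $\nu_k\le Ce^{E_k}$.
\item[(b)] If $p$ is an atom and $e_i=p$ for at most one $i$, then $m_p=8\pi(1+\beta_p)$.
\item[(c)] If the supports are uniformly bounded and $E_k\ge-C$ near $p$, then $m_p<4\pi(1+\beta_p)$.
\item[(d)] If $U=\C$, $E_k\to-\infty$, $\nabla E_k\to0$ locally uniformly, and no $e_i$ is an atom, then the atoms $p_1,\dots,p_m$ satisfy
\begin{equation}\label{bethe}
\sum_i\frac{\alpha_i}{p_a-e_i}=\sum_{b\ne a}\frac2{p_a-p_b},\qquad a=1,\dots,m.
\end{equation}
\item[(e)] Suppose that $E_k\to-\infty$ and $\Delta E_k\to0$ locally uniformly, and that $\alpha_{i,k}=\alpha_i$. If at most one $\alpha_i$ with $e_i=p$ is not an integer, then $m_p/8\pi\in\Z\cup(\beta_p+\Z)$.
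\end{enumerate}
\end{lemma}
\begin{proof}
(a) Lemma \ref{reg} gives the bound near every point with $m_p<\pi$, so there are finitely many atoms. Suppose that $0<m_p<8\pi$. Let $P$ be obtained from $e^{C|z-p|^2}\nu_k$ by replacing each factor $|z-e_{i,k}|^2$ by $|z-e_{i,k}|^2+\e$. For large $C$ we have $-\Delta\log P\le\nu_k\le P$ near $p$. Take $d$ small, apply Theorem D on $B_d(z)$ for $|z-p|<d/2$, and let $\e\to0$. The boundary circles stay away from the atoms. So $\nu_k$ is bounded near $p$, a contradiction.

(b) Use \eqref{poh} with $Z=(z-e_k)\chi(|z-p|/d)$. Here $e_k$ is the vortex tending to $p$, or $p$ if there is none, and $\chi$ is a cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The kernel $k_Z$ is bounded. It equals $1$ if both points lie in $B_{d^2}(p)$, it is $O(d)$ if one lies there and the other lies outside $B_{2d}(p)$, and it vanishes if both lie outside $B_{2d}(p)$. Let $k\to\infty$ and then $d\to0$. The mass of the annulus between the two discs tends to zero, and we obtain $(2+2\beta_p)m_p=m_p^2/4\pi$.

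(c) By Fatou's lemma, $|z-p|^{2\beta_p-m_p/2\pi}$ is integrable near $p$.

(d) By (a) and (b), $\nu_\infty=8\pi\sum\delta_{p_a}$. Pass to the limit in \eqref{poh}, with $Z$ constant near $p_a$ and supported in a small disc around it.

(e) Let $B$ be a small disc around $p$ whose closure contains no other atom and no other $e_i$. Away from the vortices, define the $SU(2)$ connection
\[
A=\begin{pmatrix}\frac i4*d\log\nu_k&\sqrt{\nu_k/8}\,dz\\-\sqrt{\nu_k/8}\,d\bar z&-\frac i4*d\log\nu_k\end{pmatrix},\qquad *dv=v_{z_1}dz_2-v_{z_2}dz_1 .
\]
A direct computation gives
\[
dA+A\wedge A=\tfrac i4(\Delta\log\nu_k+\nu_k)\diag(1,-1)\,dz_1dz_2=\tfrac i4\Delta E_k\diag(1,-1)\,dz_1dz_2 .
\]
Along a loop, the holonomy of $A$ differs from that of its diagonal part by at most $C\oint\sqrt{\nu_k}$. Write $R(\vartheta)=\diag(e^{-i\vartheta},e^{i\vartheta})$. For fixed $k$, the holonomy of a shrinking circle around a vortex of strength $\alpha_i$ tends to $R(\pi\alpha_i)$. Since $\nu_k\to0$ on $\partial B$, the holonomy of $\partial B$ tends to $R(\pi\beta_p-m_p/4)$ as $k\to\infty$.

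Remove from $B$ small discs around the vortices, together with slits joining them to $\partial B$. The resulting region is simply connected, so its boundary holonomy differs from the identity by at most $C\int_B|\Delta E_k|\to0$. Thus $R(\pi\beta_p-m_p/4)$ is a limit of products of conjugates of the $R(\pi\alpha_i)$. All factors but at most one equal $(-1)^{\alpha_i}I$. Taking traces gives $\cos(\pi\beta_p-m_p/4)=\cos\pi\beta_p$, which is the claim.
\end{proof}

\section{The inner problem}\label{s3}
Let $r\to0$ with $\max_i|q_i|=o(r)$. For $\mu\in C(\overline B_r)$, extended by zero, put $\mm=\int\mu\,dx$. An \emph{inner sequence} with mass $8\pi\sigma$ is a sequence of such functions satisfying
\begin{gather}
\mu=We^{\Gamma*\mu+E}\ \text{ in }\overline B_r,\qquad E\le C,\quad|\Delta E|\le C,\quad r\|\nabla E\|_\infty\to0,\label{in1}\\
r^2\mu\le1\ \text{ in }\overline B_r\setminus B_{r/2},\qquad \mm\to8\pi\sigma,\qquad 2\sigma<1+\alpha.\label{in2}
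\end{gather}
We allow the strengths to vary in a compact subset of $(0,\infty)^n$, with fixed sum. We also allow some, but not all, of the vortices to coincide.

For $|x|\ge r$, the function $x'\mapsto\log(|x-x'|/|x|)$ is bounded on $B_{r/2}$, and its $L^1(B_r)$ norm is $O(r^2)$. So every $\mu\ge0$ with bounded mass and $r^2\mu\le1$ in $\overline B_r\setminus B_{r/2}$ satisfies
\begin{equation}\label{far}
\Gamma*\mu(x)=-\frac{\mm}{2\pi}\log|x|+O(1)\qquad\text{for }|x|\ge r.
\end{equation}
We also record that $\nu(z)=d^2\mu(x_0+dz)$ solves
\begin{equation}\label{scale}
\nu=d^{\,2+2\alpha-\mm/2\pi}\prod_i\Big|z-\frac{q_i-x_0}d\Big|^{2\alpha_i}e^{\Gamma*\nu+E(x_0+dz)}.
\end{equation}

\begin{lemma}\label{inner}
Let $\mu$ be an inner sequence with mass $8\pi\sigma$, and let $0<\gamma<2+2\alpha-4\sigma$.
\begin{enumerate}
\item[(i)] A subsequence of $\nu(z)=\ell^2\mu(q_1+\ell z)$ converges to a finite sum of atoms of total mass $8\pi\sigma$. Lemma \ref{atoms} applies to it with $U=\C$, $E_k\to-\infty$, $\nabla E_k\to0$ and $\Delta E_k\to0$.
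\item[(ii)] If $r'\le r$ and $\max_i|q_i|=o(r')$, then $\mu(x)\le C|x|^{\gamma-2}$ for $r'/2\le|x|\le r$.
\item[(iii)] If the strengths are fixed and the collapse is tame, then $\sigma\in\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\eta\in(0,\frac12)$ and put
\[
f(x)=\min\Big\{1,\ \eta\log^+\frac{\eta|x-q_1|}\ell\Big\},\qquad Z=f(x)(x-q_1).
\]
We have $\dv Z\ge2f$. Since $|x-q_1|\ge\ell/\eta$ on the support of $f$, we also have $Z\cdot\nabla\log W\ge2\alpha f-C\eta$. The matrix $DZ$ is symmetric with eigenvalues at most $f+\eta$, and $f$ is non-decreasing in $|x-q_1|$. Hence $k_Z(x,x')\le f(x)+f(x')+\eta$. By \eqref{far}, $r^2\mu\le Cr^\gamma$ on $\partial B_r$. Therefore \eqref{poh} on $B_r$ gives
\[
\Big(2+2\alpha-\frac\mm{2\pi}\Big)\int f\mu\le C\eta+Cr\|\nabla E\|_\infty+Cr^\gamma .
\]
The factor on the left has a positive limit. So the mass outside the disc with center $q_1$ and radius $\ell e^{1/\eta}/\eta$ is at most $C\eta+o(1)$.

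Thus $\nu$ loses no mass at infinity, and (i) follows from \eqref{scale} and Lemma \ref{atoms}(a).

For $x$ as in (ii), the mass of $B_{|x|/2}(x)$ tends to zero uniformly. Apply Lemma \ref{reg} to \eqref{scale} with $x_0=0$ and $d=|x|$. This gives $|x|^2\mu(x)\le C|x|^\gamma$.

For (iii), tameness allows us to apply Lemma \ref{atoms}(e) at each atom in (i). Different atoms involve disjoint sets of vortices.
\end{proof}

\section{Decoupling}\label{s4}
Fix an admissible $\sigma$ and a block $\K$ of \eqref{lim}. Choose $\e>0$ with $\sigma+\e$ admissible, and $\gamma\in(0,1)$ with $\gamma<2+2\alpha-4(\sigma+\e)$. Let $r=r(t)\to0$ satisfy $\max_i|q_i|=o(r)$.

Let $X$ be the space of functions in $C^{0,\gamma/2}(M)$ with mean zero. We write $GF$ and $G\mu$ for the Green potentials of $F\,dv_g$ and $\mu\,dx$. Equations \eqref{mf} and \eqref{lim} are the fixed point equations of the compact maps
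\[
T_tu=\rho\,\frac{G(h_te^u)}{\int_Mh_te^u},\qquad T^\sigma w=(\rho-8\pi\sigma)\frac{G(h^\sigma e^w)}{\int_Mh^\sigma e^w}
\]
on $X$. Here we use that $|x|^{\gamma-2}$ lies in some $L^p$ for which $W^{2,p}$ embeds compactly in $C^{0,\gamma/2}$.

Choose a bounded open set $\Omega\subset X$ which contains $\K$ and has no other solution of \eqref{lim} in its closure. Put
\[
\D=\big\{\mu\in C(\overline B_r):\ |\mm-8\pi\sigma|<8\pi\e,\ \ r^2\mu<1\text{ in }\overline B_r\setminus B_{r/2}\big\}.
\]
For $(\mu,w)\in C(\overline B_r)\times X$ let
\[
H=h_te^{G\mu+w},\qquad I_{\rm in}=\int_{B_r}H\,dv_g,\qquad I_{\rm out}=\int_{M\setminus B_r}H\,dv_g,
\]
and for $0\le s\le1$ define the compact map
\[
\Phi_s(\mu,w)=\frac{\rho-s\mm}{(1-s)I_{\rm in}+I_{\rm out}}\Big(e^{2\varphi}H|_{\overline B_r},\ G(1_{M\setminus B_r}H)\Big).
\]
At a fixed point the scalar factor $\lambda$ satisfies $\mm=\lambda I_{\rm in}$, and hence $\lambda=\rho/(I_{\rm in}+I_{\rm out})$. So the fixed points do not depend on $s$. They correspond bijectively to the solutions $u=G\mu+w$ of \eqref{mf}.

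The map $\Phi_0$ factors through $(\mu,w)\mapsto G\mu+w$, and composing the two factors in the other order gives $T_t$. By homotopy and commutativity, a block of \eqref{mf} has the same index as the corresponding set of fixed points of $\Phi:=\Phi_1$.

On $\overline\D\times X$ write $\Phi=(We^{\Gamma*\mu+E},\ \mathcal O)$, where $\mathcal O$ is the second component and
\begin{equation}\label{E}
E=\log\frac{(\rho-\mm)e^{2\varphi}h_t}{I_{\rm out}W}+(G\mu-\Gamma*\mu)+w .
\end{equation}
If $w=\mathcal O$, then $\Delta_gw=\rho-\mm$ in $B_r$. In that case
\begin{equation}\label{kap}
\Delta_xE=e^{2\varphi}\kappa\quad\text{in }B_r .
\end{equation}
We shall also use an elementary bound. If $F\ge0$ has bounded integral, vanishes in $B_r$, and satisfies $F\le C|x|^{\gamma-2}$ in $B_{r_0}$, then
\begin{equation}\label{pot}
|GF|\le C\quad\text{and}\quad r|\nabla GF|\le Cr^\gamma\qquad\text{in }\overline B_r .
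\end{equation}

Now consider the homotopy
\[
\Phi^\theta(\mu,w)=\big(We^{\Gamma*\mu+\theta_1E},\ \theta_2\mathcal O+(1-\theta_2)T^\sigma w\big),
\]
where $\theta=(\theta_1,\theta_2)$ moves along segments from $(1,1)$ to $(0,1)$ and then to $(0,0)$. It joins $\Phi$ to the product of $T^\sigma$ and the \emph{model map}
\[
\mathcal M\mu=We^{\Gamma*\mu}.
\]

\begin{lemma}\label{hom}
Let $(\mu,w)\in\overline\D\times\overline\Omega$ be fixed points of $\Phi^\theta$ along a sequence $t\to0$. The parameter $\theta$ may vary, and the strengths may vary as in Section \ref{s3}.
\begin{enumerate}
\item[(i)] A subsequence of $\mu$ is an inner sequence, $|E|\le C$, and $r^2\mu\to0$ uniformly in $\overline B_r\setminus B_{r/2}$.
\item[(ii)] If $\mm\to8\pi\sigma$, then a subsequence of $w$ converges in $X$ to some $w_0\in\K$, and $G\mu+w\to w_0+8\pi\sigma G(\cdot,q)$ locally uniformly in $M\setminus\{q\}$. In particular, $(\mu,w)\in\D\times\Omega$ for small $t$.
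\item[(iii)] For fixed small $t$ and distinct vortices, the fixed points in $\overline\D\times\overline\Omega$ form a compact set, uniformly in $\theta$ and in the strengths.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{far}, $H\le C|x|^{\gamma-2}$ for $r\le|x|\le r_0$, and $H\le C$ outside $B_{r_0}$. Also $I_{\rm out}\ge c>0$. Hence $|E|\le C$. If $\theta_1\ne0$, then $w=\mathcal O$, and \eqref{kap} and \eqref{pot} give the remaining conditions in \eqref{in1}. Now apply Lemma \ref{inner}(ii) with $r'=r$.

(ii) We may assume that $w\to w_0$ uniformly. Since $G\mu\to8\pi\sigma G(\cdot,q)$ away from $q$, dominated convergence gives $1_{M\setminus B_r}H\to h^\sigma e^{w_0}$ in $L^p$. So $\mathcal O$ and $T^\sigma w$ both tend to $T^\sigma w_0$ in $X$. Thus $w_0$ is a solution of \eqref{lim} in $\overline\Omega$, and it belongs to $\K$.

(iii) The function $\theta_1E$ is bounded together with its gradient and Laplacian. By Lemma \ref{atoms}(b) and (c), a sequence of fixed points has no atom in $B_r$. By Lemma \ref{atoms}(a) and the bound in the annulus, it is bounded. Compactness of the maps concludes the proof.
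\end{proof}

Next we check that these fixed points account for all solutions of type $(\sigma,\K)$. For a solution $u$ of \eqref{mf}, put $\lambda=\rho/\int_Mh_te^u$ and $\mu=\lambda e^{2\varphi}h_te^u$ in $B_{r_0}$.

\begin{lemma}\label{conv}
Consider solutions $u$ of \eqref{mf} along a sequence $t\to0$.
\begin{enumerate}
\item[(i)] Suppose that $\lambda\le C$ and that, in a fixed disc, $\mu\rightharpoonup8\pi\sigma\delta_0+\mu_0$, where $2\sigma<1+\alpha$ and $\mu_0\le C|x|^{\gamma-2}$. Suppose also that $\mu\to\mu_0$ locally uniformly away from $0$. If $r'\to0$ slowly enough, then $\mu|_{\overline B_{r'}}$ is an inner sequence with mass $8\pi\sigma$ which satisfies \eqref{kap}. If $\lambda\ge c>0$, then $|E|\le C$.
\item[(ii)] If $u$ is of type $(\sigma,\K)$, then (i) applies along subsequences with $\lambda\ge c>0$. Moreover, the fixed point corresponding to $u$ lies in $\D\times\Omega$ for small $t$.
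\item[(iii)] If $u$ is locally bounded in $M\setminus\{q\}$ and $\lambda\ge c>0$, then a subsequence is of type $\sigma'$ for some admissible $\sigma'$. If $\|u\|_\infty\to\infty$, then $\sigma'\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $r'\to0$ so slowly that $\int_{B_{r'}}\mu\to8\pi\sigma$ and $\mu\le C|x|^{\gamma-2}$ in the fixed disc outside $B_{r'/2}$. Formula \eqref{E} holds on $B_{r'}$, with $(\rho-\mm)/I_{\rm out}=\lambda$ and $w=G(1_{M\setminus B_{r'}}\lambda h_te^u)$. The claims follow from \eqref{pot}.

(ii) Suppose that $u\to w_0+8\pi\sigma G(\cdot,q)$. Passing to the limit in \eqref{mf} away from $q$ gives $\lambda\to(\rho-8\pi\sigma)/\int_Mh^\sigma e^{w_0}$. The remaining mass $8\pi\sigma$ goes to $q$, so (i) applies with some $r'\ge r$. By Lemma \ref{inner}(ii), $\mu\le C|x|^{\gamma-2}$ for $r/2\le|x|\le r_0$. It follows that $\mu|_{\overline B_r}\in\D$ for small $t$. By dominated convergence, $G(1_{M\setminus B_r}\lambda h_te^u)\to w_0$ in $X$.

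(iii) Clearly $\lambda\le C$, so we may assume that $\lambda\to\lambda_0>0$. Near $q$, Lemma \ref{atoms} applies with $E_k$ bounded. Write the limit of $\lambda h_te^u\,dv_g$ as $8\pi\sigma'\delta_q+F\,dv_g$ with $F\in L^1$. By parts (a) and (c) of that lemma, $2\sigma'<1+\alpha$, and either $\sigma'\ge1$ or $u$ is bounded.

Away from $q$ we have $u\to w+8\pi\sigma'G(\cdot,q)$, where $w=GF$ and $F=\lambda_0h^{\sigma'}e^w\not\equiv0$. Since $F\in L^1$, the function $e^w$ belongs to every $L^p$ with $p<\infty$ \cite{bm}. Also $h^{\sigma'}\in L^p$ for some $p>1$. So $w$ is H\"older continuous and solves \eqref{lim} for $\sigma'$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{int}}\label{s5}
\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: a product formula.} Take $\e$ so small that $[\sigma-\e,\sigma+\e]$ contains no point of $\Sigma$ other than possibly $\sigma$. By Lemma \ref{hom}(i) and Lemma \ref{inner}(iii), every sequence of fixed points of $\Phi^\theta$ in $\overline\D\times\overline\Omega$ satisfies $\mm\to8\pi\sigma$. By Lemma \ref{hom}(ii) and (iii), the homotopy is admissible on $\D\times\Omega$ for small $t$.

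Let $\K_t$ be the block of \eqref{mf} given by the fixed points of $\Phi$ in $\D\times\Omega$. Lemmas \ref{hom}(ii) and \ref{conv}(ii) give the characterization of $\K_t$ in the theorem. The product property gives
\begin{equation}\label{prod}
\ind\K_t=\iota_\sigma(t)\ind\K,
\end{equation}
where $\iota_\sigma(t)$ is the index of $\mathcal M$ on $\D$. For small $t$, excision shows that $\iota_\sigma(t)$ does not depend on $\e$. It is therefore determined by $\sigma$, $r$, the strengths, and the points $q_i(t)\in\C$. If $\sigma\notin\Sigma$, there are no fixed points and $\iota_\sigma(t)=0=c_\sigma$.

\smallskip
\emph{Step 2: a test problem.} Place the same points $q_i(t)$ on a flat torus of area one, and take $h=1$. Let $\rho=8\pi\tau$, where $0<\tau<(1+\alpha)/2$ and $\tau\notin\Sigma$.

For $\sigma\in\Sigma\cap[0,\tau)$ we have $\tau-\sigma\notin\Z$ and $\tau-\sigma<1+\alpha-2\sigma$. By Theorem C, all solutions of \eqref{lim} form a block $\K^\sigma$ of index $\lceil\tau-\sigma\rceil$. We claim that, for small $t$, every solution of \eqref{mf} lies in one of the disjoint blocks $\K^\sigma_t$.

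Consider a sequence of solutions with $t\to0$. Jensen's inequality gives $\lambda\le\rho$. In flat charts, Lemma \ref{atoms} applies with $E_k=\log\lambda+O(1)$.

Suppose first that $\lambda\to0$. Then the limit measure is atomic, and its atoms other than $q$ have mass $8\pi$. Its mass at $q$ is at most $8\pi\tau$, so it belongs to $8\pi\Sigma$ by Lemmas \ref{conv}(i) and \ref{inner}(iii). This gives $\tau\in\Sigma$, a contradiction.

Hence $\lambda\ge c>0$. By Lemma \ref{atoms}(a)--(c), there is no atom other than $q$, and $u$ is locally bounded away from $q$. By Lemma \ref{conv}(iii), a subsequence is of type $\sigma$ for some $\sigma<\tau$. By Lemmas \ref{conv}(ii) and \ref{inner}(iii), $\sigma\in\Sigma$ and $u\in\K_t^\sigma$ for small $t$. This proves the claim.

\smallskip
\emph{Step 3: the index of the model.} On the torus, the series in Theorem C for \eqref{mf} is \eqref{gen} divided by $1-y$. Additivity and \eqref{prod} therefore give, for small $t$,
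\[
\sum_{\sigma\in\Sigma\cap[0,\tau)}\iota_\sigma(t)\lceil\tau-\sigma\rceil=\sum_{\sigma\in\Sigma\cap[0,\tau)}c_\sigma\lceil\tau-\sigma\rceil .
\]
Take $\tau$ slightly above each of the finitely many points of $\Sigma\cap[0,\frac{1+\alpha}2)$, in increasing order. By induction,
\begin{equation}\label{iota}
\iota_\sigma(t)=c_\sigma\qquad\text{for }0\le\sigma<(1+\alpha)/2\text{ and small }t.
\end{equation}
Together with \eqref{prod}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{int}]
Let $n_m$ be the multiplicity in the statement. Comparing characters gives
\[
\prod_i\frac{1-y^{1+\alpha_i}}{1-y}=\sum_{0\le m\le\alpha/2}n_m\,\frac{y^m-y^{1+\alpha-m}}{1-y}.
\]
Hence $c_m=n_m$ for $m\le\alpha/2$. By the Clebsch--Gordan rule, $n_m>0$ exactly when \eqref{range} holds. This proves (i).

In (ii), the series of Theorem C for \eqref{lim} is $(1-y)^{\chi(M)}\prod_j(1+y+\dots+y^{\gamma_j})$. Its coefficients are non-negative and its constant term is $1$. So all solutions of \eqref{lim} form a block of positive index, and (i) applies.

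For (iii), let $\kappa\equiv0$ in a fixed disc, and consider a sequence of type $m$. Then $\Delta\log\mu+\mu=4\pi\sum\alpha_i\delta_{q_i}$ in that disc. Since the strengths are integers, Liouville's formula provides holomorphic functions $P,Q$ without common zeros such that
\[
PQ'-P'Q=\prod_i(x-q_i)^{\alpha_i},\qquad |P|^2+|Q|^2=(8W/\mu)^{1/2}.
\]
The last expression converges away from $0$ to a function comparable to $|x|^{2m}$. By the maximum principle, a subsequence of $(P,Q)$ converges to a pair $(P_0,Q_0)$. This pair has Wronskian $x^\alpha$ and a common zero of order exactly $m$. So the non-zero elements of its span vanish at $0$ to order $m$ or $1+\alpha-m$.

On the other hand, for each $i$ some combination of $P$ and $Q$, with coefficient vector of norm one, vanishes at $q_i$ to order $1+\alpha_i$. Hurwitz's theorem gives $1+\alpha_i\le1+\alpha-m$. Since $m$ is admissible, \eqref{range} follows.
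\end{proof}

\section{Proof of Theorems \ref{any} and \ref{cont}}\label{s6}
\begin{proof}[Proof of Theorem \ref{any}]
Part (i) is Lemma \ref{conv}(iii).

For (ii), it suffices to show that every sequence $t\to0$ has a subsequence which carries solutions of type $(m,\K)$. Indeed, take a metric for locally uniform convergence on $M\setminus\{q\}$. The distance from the solution set of \eqref{mf} to $\K+8\pi mG(\cdot,q)$ then tends to zero as $t\to0$.

We may thus assume that $(q_i-q_1)/\ell\to e_i$. Let $z_1,\dots,z_J$ be the distinct points among the $e_i$, and put $\beta_j=\sum_{e_i=z_j}\alpha_i$. We have $J\ge2$, so no $\beta_j$ lies in $\{0,\dots,m-1\}$.

\smallskip
\emph{Step 1.} There is $d>0$ with the following property. If $|\beta'_j-\beta_j|\le d$ for all $j$, then every solution $(p_1,\dots,p_m)$ of \eqref{bethe} for the points $z_j$ and strengths $\beta_j'$ satisfies $|p_a-z_j|>2d$ for all $a,j$.

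If not, there is a sequence of solutions with $\beta'\to\beta$ in which $k\ge1$ points tend to some $z_j$ and the others stay away from it. Multiply the equations of these $k$ points by $p_a-z_j$ and add them. In the limit, $k\beta_j=k(k-1)$, which is impossible.

\smallskip
\emph{Step 2.} We deform the data in two stages. First move each $q_i$ along a segment to $q_1+\ell e_i$. This leaves $J$ vortices of strengths $\beta_j$. Then move the strengths along a segment to values $\beta_j'>0$ with the same sum and $|\beta'_j-\beta_j|\le d$, chosen so that no non-empty proper subfamily has an integer sum. The limit equation does not change.

In Section \ref{s4} take $\sigma=m$ and $\e<\frac12$, and put
\[
\D'=\Big\{\mu\in\D:\ \int_{q_1+\ell B_d(z_j)}\mu<1\ \text{ for all }j\Big\}.
\]
Consider fixed points of $\Phi$ in $\overline{\D'}\times\overline\Omega$ as $t\to0$, at any stages of the deformation. The limit in Lemma \ref{inner}(i) has no atom in any $B_d(z_j)$. By Lemma \ref{atoms}(b), all its atoms have mass $8\pi$. So there are $m$ of them, and $\mm\to8\pi m$. By Lemma \ref{atoms}(d) and Step 1, they lie outside the discs $B_{2d}(z_j)$. With Lemma \ref{hom}(ii), this shows that the fixed points lie in $\D'\times\Omega$ and are of type $(m,\K)$.

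For fixed small $t$, the proof of Lemma \ref{hom}(iii) applies to the whole deformation. Indeed, vortices can only collide inside the discs $q_1+\ell B_d(z_j)$, where the mass is too small for an atom. Hence the index of $\Phi$ on $\D'\times\Omega$ is constant along the deformation.

\smallskip
\emph{Step 3.} The final collapse is tame. A sequence of type $(m,\K)$ for it has no atom at any $z_j$. This follows from Lemma \ref{atoms}(b), the choice of the $\beta'_j$, and $m<J+\alpha$. By Step 1, its atoms lie outside the discs $B_{2d}(z_j)$. So the fixed points in $\D'\times\Omega$ are exactly those of the block $\K_t$ of Theorem \ref{main}.

For the final strengths, $c_m$ is the coefficient of $y^m$ in $(1-y)^{1-J}$. The index is therefore
\[
\binom{m+J-2}m\ind\K\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
Put the vortices at $0,st,t$, where $0\le s\le\frac12$, and take $r=\sqrt t$. Let $\mathcal M_s$ be the model map. At $s=0$ we have two vortices of strength one.

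The compactness in Lemma \ref{hom}(iii) holds uniformly in $s$. Indeed, as $s\to0$ with $t$ fixed, an atom at $0$ would satisfy $8\pi\le m_0<4\pi(1+1)$, by Lemma \ref{atoms}(a) and (c).

Consider the fixed points of $\mathcal M_s$ with $\mm\le8\pi\sigma$ and $r^2\mu\le1$ in $\overline B_r\setminus B_{r/2}$. For small $t$ they form a compact set, and the last inequality is strict by Lemma \ref{inner}(ii). For $s=0$ and $s=\frac12$ the collapse is tame and $\sigma\notin\Sigma$. So for these two values no fixed point has $\mm=8\pi\sigma$. By \eqref{iota}, the total index is
\[
c_0+c_1=2\quad\text{for }s=0,\qquad c_0+c_1=3\quad\text{for }s=\tfrac12 .
\]
It follows that the map $(\mu,s)\mapsto(\mu-\mathcal M_s\mu,\ \mm-8\pi\sigma)$ has degree $\pm1$ on $\D\times(0,\frac12)$. To see this, take a smooth finite-dimensional approximation in general position. The fixed points above then form a compact oriented curve. Its end points lie on $\{s=0\}$, $\{s=\frac12\}$ and $\{\mm=8\pi\sigma\}$, and their signed count is zero.

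Now regard $s$ as an unknown, and add the equation $\mm=8\pi\sigma$ to the fixed point equation of $\Phi^\theta$. By Lemma \ref{inner}(iii), there is no solution with $s=0$ or $s=\frac12$. By Lemma \ref{hom}(ii), there is none with $(\mu,w)\in\partial(\D\times\Omega)$. So the enlarged system for $\Phi$ has degree $\pm\ind\K\ne0$. Its solutions are of type $(\sigma,\K)$, again by Lemma \ref{hom}(ii).
\end{proof}

\section{Proof of Theorem \ref{two}}\label{s7}
Let $n=2$ and $\alpha_1\le\alpha_2$. An admissible $\sigma$ is smaller than $1+\alpha_2$. So the atoms in Lemma \ref{inner}(i) have mass $8\pi$, except possibly one of mass $8\pi(1+\alpha_1)$. With Lemma \ref{conv}, this proves (i). For admissible $\sigma>0$, formula \eqref{gen} gives $c_\sigma=1_{\N}(\sigma)-1_{\alpha_1+\N}(\sigma)$. This proves (ii).

For (iii), put
\[
N=\alpha_1,\qquad a=N+1,\qquad D=1+\alpha-2m,
\]
so that $\Theta=(N-1)D-2a$. We allow the strengths $(\beta,\alpha-\beta)$, where $|\beta-N|\le\frac14$, and $\beta=N$ if $N=1$. We also write $\beta$ for its limit along a sequence.

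Consider an inner sequence with mass $8\pi\sigma$ which satisfies $|E|\le C$ and \eqref{kap}. Put $\nu(z)=\ell^2\mu(q_1+(q_2-q_1)z)$, so that the vortices are at $0$ and $1$. Let $\delta$ be the largest number in $(0,\frac14]$ with $\int_{B_\delta}\nu\le\pi$. Then $0$ is an atom exactly when $\delta\to0$.

\begin{lemma}\label{small}
Suppose that $\delta\to0$. Fix $d<\frac14$ such that $0$ is the only atom in $\overline B_{d}$, and put $\hat\nu(\zeta)=\delta^2(\nu1_{B_d})(\delta\zeta)$. On compact sets, $\hat\nu=|\zeta|^{2\beta}e^{\Gamma*\hat\nu+\hat E}$, where $\nabla\hat E\to0$, $\Delta\hat E\to0$ and
\begin{equation}\label{hatE}
\hat E=(2+2\alpha-4\sigma+o(1))\log\ell-(2+2\beta+o(1))\log\delta .
\end{equation}
The weak limit of $\hat\nu$ has mass $8\pi(1+\beta)$, and
\begin{equation}\label{low}
\delta\ge\ell^{\frac{1+\alpha-2\sigma}{1+\beta}+o(1)}.
\end{equation}
\end{lemma}
\begin{proof}
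The function $\nu$ is supported in $B_{1/\ell}$ and loses no mass at infinity. So in $B_{d/2}$ the potential of $\nu1_{\C\setminus B_d}$ is $o(|\log\ell|)$, and its gradient is bounded. By Lemma \ref{atoms}(b), $\int\hat\nu\to8\pi(1+\beta)$. The equation and \eqref{hatE} now follow by scaling, as in \eqref{scale}.

Let $\hat m\ge\pi$ be the mass of the weak limit. Repeat the proof of Lemma \ref{atoms}(b) with $Z=\zeta\chi(|\zeta|/L)$ and $L\to\infty$, using $B_{\sqrt L}$ as the inner disc. This gives $(2+2\beta)\hat m=\hat m^2/4\pi$, so $\hat m=8\pi(1+\beta)$.

Thus $\hat\nu$ loses no mass at infinity, and $\Gamma*\hat\nu\ge-o(|\log\delta|)$ in $B_1$. Since $\int_{B_1}\hat\nu=\pi$, we get $\hat E\le o(|\log\delta|)$ in $B_1$. With \eqref{hatE}, this is \eqref{low}.
\end{proof}

Define
\[
V=\log\nu-2\beta\log|z|-2(\alpha-\beta)\log|z-1|,\qquad\omega=\frac\beta z+\frac{\alpha-\beta}{z-1}.
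\]
By \eqref{kap}, $\Delta V=k-\nu$, where $k=\ell^2(\kappa(q)+o(1))$ in $C^\infty_{\rm loc}$. Put
\[
\Psi=e^{-(V-V(0))/2},\qquad f=\tfrac14z(z-1)\big(k_z-k(V_z+\omega)\big).
\]
Fix $L$ so large that $B_{L/3}$ contains the atoms and the vortices, and let
\[
S(z)=\frac1\pi\int_{B_L}\frac{f(z')}{z-z'}\,dz'.
\]
For a function $F$ we write $F_j=\partial_z^jF(0)/j!$.

\begin{lemma}\label{rec}
Suppose that $\sigma=m$. For $0\le j\le N$,
\begin{equation}\label{recur}
(j+1)(j-\beta)\Psi_{j+1}=(j-m)(j+m-1-\alpha)\Psi_j+\frac12\sum_{i=0}^j\big(S_i+o(1)\big)\Psi_{j-i}.
\end{equation}
Moreover, $|S_0|\le C\ell^2$, and $|S_i|\le C\ell^2|\log\delta|\,\delta^{1-i}$ for $1\le i\le N$.
\end{lemma}
\begin{proof}
\emph{Step 1: regularity near $0$.} Rescale $B_\delta$ to $B_1$, and absorb the potential of the mass outside $B_\delta$ into the coefficient. The logarithm of the new coefficient has locally bounded gradient and Laplacian in $B_1$. It is locally bounded above, because the mass in $B_1$ is at most $\pi$. By Lemma \ref{atoms}(a), the rescaled density is bounded in $B_{3/4}$. Since $|\zeta|^{2\beta}$ is bounded in $C^{N,1/2}$, Schauder estimates show that
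\begin{equation}\label{sch}
V(\delta\zeta)-V(0)\quad\text{is bounded in }C^{N+2,1/2}(B_{1/2}).
\end{equation}

\emph{Step 2: the bounds on $S_i$.} Split $f$ by a cut-off which equals $1$ in $B_{\delta/4}$ and is supported in $B_{\delta/2}$. By \eqref{sch}, $\ell^{-2}f(\delta\zeta)$ is bounded in $C^{N+1,1/2}(B_{1/2})$. So the inner part contributes $O(\ell^2\delta^{1-i})$ to $S_i$.

For the outer part, note that $|f|\le C\ell^2(1+|z||V_z|)$ and $|V_z|\le C+C\int\nu(z')|z-z'|^{-1}dz'$ in $B_L$. Hence
\begin{equation}\label{dyad}
\int_{B_L\cap\{R\le|z|\le2R\}}|f|\,|z|^{-i-1}\le C\ell^2R^{1-i}.
\end{equation}
Summing over dyadic $R\ge\delta/4$ gives the stated bounds.

\emph{Step 3: the recursion.} Let $Y=z(z-1)(V_{zz}-\frac12V_z^2-\omega V_z)$. This function is continuous. From $\nu_z=\nu(V_z+\omega)$ we get $Y_{\bar z}=f$, so $Y-S$ is holomorphic in $B_L$.

Near the circle $|z|=L/2$ we have $S\to0$ uniformly, and $V_z\to-\frac1{4\pi}\sum_pm_p/(z-p)$ in $C^1$. So on this circle $Y-S$ tends to a rational function whose poles lie among the atoms. Its value at infinity is $2m(1+\alpha-m)$. By the maximum principle, $Y-S$ converges uniformly in $B_{L/2}$. Hence the rational function has no poles, and
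\[
Y-S\to2m(1+\alpha-m)\quad\text{uniformly in }B_{L/2}.
\]
Finally, the definitions give
\[
z(z-1)\Psi_{zz}-(\alpha z-\beta)\Psi_z+\tfrac12Y\Psi=0.
\]
Apply $\partial_z^j/j!$ at $0$, and use $j(j-1-\alpha)+m(1+\alpha-m)=(j-m)(j+m-1-\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(iii), non-existence]
By Lemma \ref{conv}, a sequence of type $m$ gives an inner sequence as above, with $\beta=N$. We claim that $S_i\to0$ for $0\le i\le N$. If $\kappa\equiv0$, then $S=0$. If $\delta$ stays away from $0$, the claim follows from Lemma \ref{rec}. If $\delta\to0$ and $\Theta<0$, it follows from that lemma, \eqref{low}, and $(N-1)D/a<2$.

For $0\le j\le N$ we have $j-m<0$ and $j+m-1-\alpha\le m-1-\alpha_2<0$. Since $\Psi_0=1$, \eqref{recur} shows inductively that $\Psi_0,\dots,\Psi_N$ have finite non-zero limits. For $j=N$ the left side of \eqref{recur} is zero, while the right side has a non-zero limit. This is a contradiction.
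\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(iii), existence]
Let $\Theta>0$ and $\kappa(q)\ne0$. Then $N\ge2$. Choose $b$, and then $\e\in(0,\frac14)$, such that
\[
\frac2{N-1}<b<\frac Da,\qquad b(a+\e)<D-2\e,\qquad8\pi(m+\e)<\rho.
\]
Let $\beta$ run from $N$ to $N+\e\operatorname{sgn}\kappa(q)$. Neither $\kappa$ nor the limit equation changes. In Section \ref{s4} take $\sigma=m$, and put
\[
\D'=\Big\{\mu\in\D:\ \int_{|x-q_1|<\ell^{1+b}}\mu<\pi\Big\}.
\]
Consider fixed points of $\Phi$ in $\overline{\D'}\times\overline\Omega$ as $t\to0$, with $\beta$ in the above interval. They give an inner sequence with $\delta\ge\ell^b$ and mass $8\pi\sigma$, where now $|\sigma-m|\le\e$.

\smallskip
\emph{Step 1: $\sigma=m$.} There is no atom at $1$, since $1+\alpha-\beta\ge\alpha_2+\frac34>m+\e$. If $0$ is not an atom either, then $\sigma$ is an integer.

Suppose that $\delta\to0$. By \eqref{hatE} and the choice of $b$ and $\e$, we have $\hat E\to-\infty$. So the limit of $\hat\nu$ is atomic, and it has no atom in $B_1$. Its atoms have mass $8\pi$, and its total mass is $8\pi(1+\beta)$. Hence $\beta\to N$, there are $a$ atoms, and again $\sigma$ is an integer.

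In both cases $\sigma=m$. By Lemma \ref{hom}(ii), the fixed points lie in $\D\times\Omega$ and are of type $(m,\K)$.

\smallskip
\emph{Step 2: the fixed points lie in $\D'$.} If not, we may assume that $\delta=\ell^b$. Let $P$ be the monic polynomial whose roots $p$ are the $a$ atoms of the limit of $\hat\nu$. By \eqref{bethe}, $\zeta P''-NP'$ vanishes at these roots. Its degree is less than $a$, so it vanishes identically and $P=\zeta^a-\xi$. No root lies in $B_1$ and some root lies in $\overline B_1$, so $|\xi|=1$.

It follows that $V(\delta\zeta)-V(0)\to-4\log|1-\zeta^a/\xi|$ in $W^{1,1}_{\rm loc}(\C)$. By \eqref{sch}, the convergence also holds in $C^{N+2}(B_{1/2})$. Therefore $\Psi(\delta\zeta)\to|1-\zeta^a/\xi|^2$, and
\begin{equation}\label{psia}
\delta^a\Psi_a\to-1/\xi .
\end{equation}
Moreover, in $L^1_{\rm loc}(\C)$ and in $C^{N+1}(B_{1/2})$,
\[
\ell^{-2}f(\delta\zeta)\to\frac{\kappa(q)}4\Big(N-2a-2\sum_p\frac p{\zeta-p}\Big)=\partial_{\bar\zeta}\hat S,
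\]
where
\[
\hat S=\frac{\kappa(q)}4\Big((N-2a)\bar\zeta-2\sum_pp\,\frac{\bar\zeta-\bar p}{\zeta-p}\Big).
\]
Since $N\ge2$, estimate \eqref{dyad} controls the tail of the integral for $S_N$, and we may pass to the limit in it. Apply the Cauchy--Pompeiu formula to $\hat S$ on discs of radius $R\to\infty$. Its boundary term contributes $O(R^{1-N})$ to the $N$-th derivative at $0$. We obtain
\begin{equation}\label{SN}
\ell^{-2}\delta^{N-1}S_N\to\hat S_N=-\frac{\kappa(q)}2\sum_pp^{-a}=-\frac{a\kappa(q)}{2\xi}.
\end{equation}

Put $\eta=\ell^2|\log\delta|$, which tends to zero. Induction in \eqref{recur} gives $|\Psi_j|\le C(1+\eta\delta^{2-j})$ for $j\le N$. So for $j=N$ the right side of \eqref{recur} equals $\frac12S_N+O(1+\eta\delta^{2-N})$. The error is $o(\ell^2\delta^{1-N})$, because $b(N-1)>2$. Inserting \eqref{psia} and \eqref{SN}, we find
\[
\beta-N=-\Big(\frac{\kappa(q)}4+o(1)\Big)\ell^2\delta^2 .
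\]
This contradicts $(\beta-N)\kappa(q)\ge0$.

\smallskip
\emph{Step 3: the index.} By Steps 1 and 2 and Lemma \ref{hom}(iii), the index of $\Phi$ on $\D'\times\Omega$ does not depend on $\beta$ when $t$ is small.

At the end point $\beta=N\pm\e$ we have $c_m=1$. A sequence of type $(m,\K)$ then has no atom at $0$, since such an atom would give $m\in\beta+\N$. So the fixed points in $\D'\times\Omega$ are exactly those of the block $\K_t$ of Theorem \ref{main}, and the index equals $\ind\K\neq0$.

Hence $\Phi$ has a fixed point in $\D'\times\Omega$ for $\beta=N$ and every small $t$. By Step 1, the resulting family is of type $(m,\K)$.
\end{proof}

\end{document}
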